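\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\esp}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Rop}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Multiscale Finite Element approach for arbitrary coefficients:\\
convergence at most mesh sizes, and optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the Multiscale Finite Element Method in dimension $d\ge2$ for coefficients that are only bounded and coercive. We prove that the $H^1$ errors of the oversampled method on meshes of size $2^{-j}$ are square summable in $j$, with a bound that depends on the coefficient only through its ellipticity constants. In any medium, therefore, at most $C\delta^{-2}$ dyadic mesh sizes give an error larger than $\delta$. Without oversampling, exactly one logarithm is lost. We also show that square summability cannot be improved by any method that uses a bounded number of locally computed basis functions per element.
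\end{abstract}

\section{Overview of our approach and results}

Let $\D\subset\RR^d$, $d\ge2$, be a bounded Lipschitz polytope and let $f\in L^2(\D)$. We consider
\begin{equation}\label{pb}
-\dv[A\nabla u]=f\ \text{ in }\D,\qquad u=0\ \text{ on }\partial\D,
\end{equation}
where the measurable, possibly non-symmetric, matrix field $A$ satisfies
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge a_-|\xi|^2,\qquad |A(x)\xi|\le a_+|\xi|
\qquad(\xi\in\RR^d,\ \text{a.e. }x\in\RR^d)
\end{equation}
for some $a_+\ge a_->0$. If $A$ is given only on $\D$, we extend it in any way compatible with~\eqref{ell}. No other assumption is made on $A$.

The Multiscale Finite Element Method (MsFEM) of Hou and Wu~\cite{HW} modifies the $\mathbb P_1$ basis by solving the equation on each element, or on a slightly larger domain. Its definition involves neither periodicity nor a small parameter, but its analysis does. Error estimates are known for periodic coefficients~\cite{HWC,EHW}. Le Bris, Legoll and Thomines~\cite{LLT}, whose work is our starting point, obtained them for small random perturbations of periodic coefficients. Gloria~\cite{G1,G2} proved convergence, without a rate, along H-convergent sequences of coefficients. In dimension one, an argument of Lozinski covers every coefficient. It is reproduced in~\cite[Section~2.1]{LLT}, where the absence of such a general analysis for $d\ge2$ is pointed out.

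Estimates under~\eqref{ell} alone have since been obtained for other methods~\cite{BL,MP,HP,HMP}. In these methods, either the number of basis functions per element or the number of layers in the local problems grows as the mesh size $h$ decreases. Ye~\cite{Ye} recently proved that some growth is unavoidable. For any deterministic construction with bounded multiplicity, support radius and information radius, the worst-case error over all coefficients stays above a positive constant as $h\to0$. This appears to rule out a general convergence theory for the MsFEM.

\medskip

We show that such a theory exists. Every mesh size is bad for some coefficient, but each coefficient has only a bounded number of bad dyadic mesh sizes. More precisely, let $u_j$ be the oversampled MsFEM solution on a mesh of size $h_j=2^{-j}$. Our main result, Theorem~\ref{main}, is
\begin{equation}\label{intro}
\sum_{j\ge0}\|u-u_j\|_{H^1_h}^2\le C\|f\|_{L^2(\D)}^2,
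\end{equation}
where $\|\cdot\|_{H^1_h}$ is the broken $H^1$ norm and $C$ depends on $A$ only through $a_\pm$. For $d=2$ this holds for the method exactly as defined in~\cite{LLT}. For $d\ge3$, oversampling is switched off on those elements where the basis functions are almost linearly dependent.

By~\eqref{intro}, at least half of any $J$ dyadic mesh sizes give an error $O(J^{-1/2})$. Drawing $j$ uniformly from $\{J,\dots,2J-1\}$ thus gives a strictly local method whose root mean square error is $O(|\ln h|^{-1/2})$ for \emph{all} coefficients. Standard finite elements have no such property: for a coefficient of period $\varepsilon$, they generally fail on all mesh sizes larger than $\varepsilon$.

We complete~\eqref{intro} in three directions.
\begin{itemize}
\item For $d\ge3$, at most $C\delta^{-d}$ dyadic mesh sizes have an error larger than $\delta$ in the worst case over $\|f\|_{L^2}\le1$. For $d=2$ the bound has an additional logarithm (Theorem~\ref{main}).
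\item Without oversampling, the best of $J$ meshes has an error $O(\sqrt{\ln J/J})$, and this is sharp (Theorem~\ref{conf}).
\item For any strictly local construction, and any prescribed sequence of errors in a small ball of $\ell^2$, a single medium produces errors at least that large (Theorem~\ref{lower}). The oversampled MsFEM is therefore optimal in its class, up to constants.
\end{itemize}

The mechanism is the following. Oscillations of $\nabla u$ much slower than $h$ are resolved by the mesh. Oscillations much faster than $h$ are reproduced by the local problems, except in thin boundary layers. Only frequencies comparable to $1/h$ are lost, and by Plancherel's theorem they cannot carry much energy for many values of $h$. The non-conforming error requires more, namely that the local correctors are small, in a weak sense, at most scales and locations (Lemma~\ref{carl}).

Several ingredients are borrowed. That Sobolev functions are nearly affine at most scales goes back to Dorronsoro~\cite{Do}. Lemma~\ref{dc} is a quantitative form of the div-curl lemma of Murat and Tartar~\cite{MT}. The stopping time argument in Lemma~\ref{carl} is the one used by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian~\cite{Kato} to solve the Kato square root problem, where a related Carleson estimate is proved for resolvents. Summing a bounded budget over scales is familiar in stochastic homogenization~\cite{AS}, and the reduction of the conforming error to the mesh skeleton is classical (see e.g.~\cite{HL}). For a single mesh size, Theorem~\ref{lower} is essentially the result of~\cite{Ye}.

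\medskip

Section~\ref{s:meth} describes the methods. Section~\ref{s:ana} states the results and proves the upper bounds. Section~\ref{s:opt} proves the lower bounds. The proofs of four lemmas are given in Appendix~\ref{s:app}.

\section{MsFEM-type approaches}\label{s:meth}

We write $\|\cdot\|_U$ for the $L^2(U)$ norm, $\|\cdot\|$ for the $L^2$ norm over $\D$ (or over $\RR^d$ when the function is defined there), and $\av{F}_U$ for the mean of $F$ over $U$. The family of dyadic cubes of side $h_j=2^{-j}$ is denoted by $\Q_j$.

\subsection{Description of the method}

\paragraph{Coarse meshes}
For $j\ge0$, let $\T_j$ be a conforming simplicial mesh of $\D$. We assume that the elements are shape regular and have diameters comparable to $h_j$, uniformly in $j$. The meshes need not be nested. Let $\V_j\subset H^1_0(\D)$ be the $\mathbb P_1$ space. The broken norm is $\|v\|_{H^1_h}^2=\sum_{K\in\T_j}\|v\|_{H^1(K)}^2$, and gradients of discontinuous functions are taken elementwise.

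\paragraph{Basis functions}
For $K\in\T_j$, let $S_K$ be the dilation of $K$ about its centroid by a fixed ratio larger than $1$. For $p\in\RR^d$, define $\chi_K^p\in H^1_0(S_K)$ by
\[
-\dv[A(p+\nabla\chi_K^p)]=0\quad\text{in }S_K .
\]
Define $\mathring\chi_K^p\in H^1_0(K)$ by the same equation in $K$. Both depend linearly on $p$, and
\begin{equation}\label{chi}
\|\nabla\chi_K^p\|_{S_K}+h_j^{-1}\|\chi_K^p\|_{S_K}\le C|p|\,h_j^{d/2},
\end{equation}
with the same bound for $\mathring\chi_K^p$.

Fix $\tau\in(0,1/4]$. We call $K$ \emph{degenerate} if $\av{|p+\nabla\chi_K^p|^2}_K<\tau$ for some unit vector $p$. For $v\in\V_j$ and $p=\nabla v|_K$, we set on $K$
\[
\mathring\Rop v=v+\mathring\chi_K^p,\qquad
\Rop v=\begin{cases}v+\chi_K^p&\text{if $K$ is not degenerate,}\\
v+\mathring\chi_K^p&\text{otherwise.}\end{cases}
\]
Then $\mathring\Rop\V_j\subset H^1_0(\D)$ is the MsFEM space without oversampling. If no element is degenerate, $\Rop\V_j$ is the oversampled space of~\cite[Section~2.1]{LLT}. This is always the case in the plane.

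\begin{lemma}\label{plane}
If $d=2$, there is $\tau>0$, depending only on $a_\pm$, the shape regularity and the dilation ratio, for which no element is degenerate.
\end{lemma}

From now on, constants may depend on $d$, $\D$, $a_\pm$, the mesh constants, the dilation ratio and $\tau$. They do not depend on $j$, on $f$, or otherwise on $A$. Since $\av{\nabla\mathring\chi_K^p}_K=0$, the definition of $\Rop$ and~\eqref{chi} give
\begin{equation}\label{stab}
\sqrt\tau\,\|\nabla v\|\le\|\nabla\Rop v\|\le\|\Rop v\|_{H^1_h}\le C\|\nabla v\|\qquad(v\in\V_j).
\end{equation}

\paragraph{Macroscale problem}
The approximation $u_j\in\Rop\V_j$ is defined by
\begin{equation}\label{gal}
\sum_{K\in\T_j}\int_KA\nabla u_j\cdot\nabla w=\int_\D fw\qquad\text{for all }w\in\Rop\V_j .
\end{equation}
This problem is well posed by~\eqref{stab}. Using $\mathring\Rop\V_j$ instead defines $\mathring u_j$. We write
\[
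e_j(f)=\|u-u_j\|_{H^1_h},\qquad \mathring e_j(f)=\|u-\mathring u_j\|_{H^1(\D)} .
\]

\subsection{General local constructions}

An \emph{$(m,r)$-local construction} assigns to each coefficient $A$ and each cube $Q\in\Q_j$ contained in $\D$ a space $Y_Q(A)\subset L^2(Q)^d$. This space has dimension at most $m$. It depends on $A$ only through its restriction to the ball of radius $rh_j$ about the center of $Q$. We set
\[
d_j(A,f)^2=\sum_{Q\in\Q_j,\ Q\subset\D}\ \inf_{y\in Y_Q(A)}\|\nabla u-y\|_Q^2 .
\]
Consider any method with a bounded number of basis functions per element, each supported in and computed from a bounded number of layers. The restrictions to $Q$ of their gradients span such a space $Y_Q(A)$, so the error of the method is at least $d_j(A,f)$. This covers both variants above, and the methods of~\cite{BL,MP,HP} with fixed parameters.

\section{Analysis}\label{s:ana}

\subsection{Main results}

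\begin{theorem}\label{main}
For every $A$ satisfying~\eqref{ell} and every $f\in L^2(\D)$,
\begin{equation}\label{sum}
\sum_{j\ge0}e_j(f)^2\le C\|f\|^2 .
\end{equation}
Moreover, for $0<\delta\le1/2$,
\begin{equation}\label{count}
\#\Big\{j:\ \sup_{\|f\|\le1}e_j(f)>\delta\Big\}\le
\begin{cases}C\delta^{-2}\ln(1/\delta)&\text{if }d=2,\\ C\delta^{-d}&\text{if }d\ge3.\end{cases}
\end{equation}
\end{theorem}

The constant does not depend on the sequence of meshes. Hence~\eqref{sum} remains true if $e_j(f)$ is replaced by its supremum over all admissible meshes of size $h_j$.

\begin{theorem}\label{conf}
\textup{(i)} For every $A$ satisfying~\eqref{ell}, every $f\in L^2(\D)$ and every set $\mathcal J$ of $J$ levels,
\[
\sum_{j\in\mathcal J}\mathring e_j(f)^2\le C\ln(1+J)\,\|f\|^2 .
\]
\textup{(ii)} Let $\D=(0,1)^d$ and $a_-<1<a_+$. Assume that the hyperplanes $x_2\in h_j\ZZ$ meet $\D$ only along faces of $\T_j$. There are $f\in C_c^\infty(\D)$ and $c>0$ such that, for each $J=n2^n$ with $n\ge2$, some symmetric $A$ satisfying~\eqref{ell} gives
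\[
\mathring e_j(f)^2\ge c\,\frac{\ln J}{J}\qquad\text{for all }3\le j\le J+2 .
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $a_-<1<a_+$, and fix $m$ and $r$. There are $c>0$, $j_0$ and $f\in C_c^\infty(\D)$ such that every $(m,r)$-local construction has the following properties.

\textup{(i)} Let $\delta_{j_0},\dots,\delta_J\ge0$ satisfy $\sum_j\delta_j^2\le1$. Then some scalar coefficient $A$ satisfying~\eqref{ell} gives $d_j(A,f)\ge c\,\delta_j$ for all $j_0\le j\le J$.

\textup{(ii)} Let $0<\delta\le c$. Then some scalar coefficient $A$ satisfying~\eqref{ell} gives $\sup_{\|g\|\le1}d_j(A,g)>\delta$ for at least $c\,\delta^{-d}$ values of $j$.
\end{theorem}

Thus~\eqref{sum} is optimal in every dimension, and~\eqref{count} is optimal for $d\ge3$. Taking all $\delta_j$ equal shows that the rate $J^{-1/2}$ cannot be improved, even if the level is chosen with full knowledge of $A$ and $f$.

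Theorem~\ref{main} applies to each realization of a random coefficient. This removes the periodicity, stationarity and independence assumptions from the analysis of the approach of~\cite{LLT}. The explicit rate obtained there is replaced by a square summable sequence.

\begin{corollary}
\textup{(i)} For any random field $A$ satisfying~\eqref{ell} almost surely, $\sum_j\esp[e_j(f)^2]\le C\|f\|^2$.

\textup{(ii)} Let $A_\eta=A_0+\eta A_1$, with $A_0$ deterministic and $A_1$ random, $|A_1|\le1$. Assume that $A_0$ and $A_\eta$ satisfy~\eqref{ell}. Let $u_\eta$ solve~\eqref{pb} with $A_\eta$, and let $u_{S,j}$ solve~\eqref{gal} with $A_\eta$ in the space built from $A_0$. Then, almost surely,
\[
\|u_\eta-u_{S,j}\|_{H^1_h}\le\gamma_j+C|\eta|\,\|f\|,
\]
where the $\gamma_j$ are deterministic and $\sum_j\gamma_j^2\le C\|f\|^2$.
\end{corollary}

\begin{proof}
For (i), take expectations in~\eqref{sum}. For (ii), let $u$, $u_j$ and $\gamma_j=e_j(f)$ correspond to $A_0$. Subtracting the variational formulations and using~\eqref{stab}, we see that $\|u_\eta-u\|_{H^1}$ and $\|u_{S,j}-u_j\|_{H^1_h}$ are at most $C|\eta|\|f\|$.
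\end{proof}

\begin{remark}
These results do not certify a mesh fixed in advance, which is impossible by~\cite{Ye}. When $A$ is symmetric, the best of the solutions $\mathring u_j$ in the energy norm can be identified at no extra cost: it maximizes $\int_\D f\mathring u_j$. We do not track the dependence on $a_+/a_-$. We do not decide whether the treatment of degenerate elements is needed for $d\ge3$, or whether the logarithm in~\eqref{count} is needed for $d=2$.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Preliminary results}

We use the Meyers estimate~\cite{Me,Gr} in the following form. There is $q>2$, with
\[
\alpha:=\tfrac12-\tfrac1q\le\tfrac1d,
\]
such that the following holds when $U$ is $\D$, a cube or one of the $S_K$, and $B$ is $A$ or $A^T$:
\begin{equation}\label{mey}
\phi\in H^1_0(U),\quad\dv[B\nabla\phi+\Phi]=0\quad\Longrightarrow\quad
\|\nabla\phi\|_{L^q(U)}\le C\|\Phi\|_{L^q(U)} .
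\end{equation}
The constant is uniform by an affine change of variables. We extend $u$ and the flux $\sigma=A\nabla u$ by zero outside $\D$. Since $\alpha\le1/d$, we have $L^2(\D)\subset W^{-1,q}(\D)$. H\"older's inequality then gives
\begin{equation}\label{small}
\|\nabla u\|_E\le C|E|^\alpha\|f\|\qquad\text{for every measurable set }E .
\end{equation}

For $K\in\T_j$, let $Q_K\in\Q_j$ be the cube containing its centroid. For $Q\in\Q_j$, let $Q^*$ be the concentric ball of radius $C_1h_j$. The constant $C_1$ is chosen so that $Q^*$ contains the closed $h_j$-neighborhoods of $Q$ and of all the $S_K$ with $Q_K=Q$.

Let $\rho$ be a smooth, nonnegative, radial function of integral one, supported in the unit ball. Write $\rho_t=t^{-d}\rho(\cdot/t)$. The function $\rho_{1/2}-\rho$ is radial and has integral zero. By Newton's theorem it equals $\Delta\Psi$ for a smooth $\Psi$ supported in the unit ball. With $\Psi_t=t^{-d}\Psi(\cdot/t)$, we have
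\begin{equation}\label{psi}
\rho_{t/2}-\rho_t=t^2\Delta\Psi_t .
\end{equation}
For $F\in L^2(\RR^d)^d$ and $Q\in\Q_j$, define
\[
\Sigma_t[F]^2=\sum_{1\le|\mu|\le d}t^{2|\mu|}\big(|\partial^\mu\rho_t*F|^2+|\partial^\mu\Psi_t*F|^2\big),
\qquad
\beta_Q[F]^2=\sum_{k\ge j}2^{-\alpha(k-j)}\|\Sigma_{h_k}[F]\|_{Q^*}^2 .
\]
The Fourier multipliers in $\Sigma_t$ are bounded by $C\min\{t|\xi|,(t|\xi|)^{-1}\}$, and the balls $Q^*$ of a given level have bounded overlap. Plancherel's theorem therefore gives
\begin{equation}\label{LP}
\sum_{j\ge0}\sum_{Q\in\Q_j}\beta_Q[F]^2\le C\|F\|^2 .
\end{equation}

The proof relies on the next three lemmas. In the first two, $Q\in\Q_j$, $h=h_j$, and $K\in\T_j$ satisfies $Q_K=Q$.

\begin{lemma}\label{dc}
Let $U$ be $Q$, $K$ or $S_K$. Let $F\in L^2(\RR^d)^d$ and $G\in L^q(U)^d$. Assume that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $F$ is a gradient in $Q^*$ and $\dv G=0$ in $U$; in this case set $g=0$;
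\item[\textup{(b)}] $\dv F=g$ in $Q^*$ with $g\in L^2(Q^*)$, and $G$ is a gradient in $U$.
\end{itemize}
Then
\begin{align}
\Big|\int_U(F-\av F_Q)\cdot G\Big|&\le C\big(\beta_Q[F]+h\|g\|_{Q^*}\big)\,h^{d\alpha}\|G\|_{L^q(U)},\label{dc1}\\
h^{d/2}\sup_{Q^*}|\rho_h*F-\av F_Q|&\le C\big(\beta_Q[F]+h\|g\|_{Q^*}\big).\label{dc2}
\end{align}
\end{lemma}

The second lemma is a two-scale expansion that holds for every coefficient.

\begin{lemma}\label{two}
Let $v\in H^1(Q^*)$ solve $-\dv[A\nabla v]=g$ in $Q^*$, with $g\in L^2(Q^*)$. Let $F\in L^2(\RR^d)^d$ coincide with $\nabla v$ in $Q^*$, and set $p=\av F_Q$. Then
\[
\|\nabla v-p-\nabla\chi_K^p\|_K\le C\big(\beta_Q[F]+h\|g\|_{Q^*}\big).
\]
\end{lemma}

Define the matrix $m_K$ by $m_Kp=\av{\nabla\chi_K^p}_K$, and denote its operator norm by $|m_K|$. Then $|m_K|\le C$ by~\eqref{chi}. If $K$ is degenerate, then $|p+m_Kp|<1/2$ for some unit vector $p$, so that $|m_K|>1/2$. For $Q\in\Q_j$, let $m_Q$ be a matrix of largest norm among the $m_K$ with $K\in\T_j$ and $Q_K=Q$. Set $m_Q=0$ if there is no such $K$.

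\begin{lemma}\label{carl}
For every dyadic cube $Q_0$ of side at most $1$,
\[
\sum_{Q\subset Q_0}|m_Q|^2|Q|\le C|Q_0|,
\]
where the sum runs over dyadic cubes of all levels.
\end{lemma}

\subsubsection{Proof of the error bounds}

Define
\[
N_j(f)^2=\sum_{Q\in\Q_j}\Big(\beta_Q[\nabla u]^2+\beta_Q[\sigma]^2
+|m_Q|^2|Q|\big(|\av{\nabla u}_Q|^2+|\av\sigma_Q|^2\big)\Big).
\]
Each $N_j$ is a seminorm in $f$. By Lemma~\ref{carl} and the dyadic Carleson embedding theorem (see e.g.~\cite[Chapter~II]{St}), every $F\in L^2$ satisfies $\sum_Q|m_Q|^2|Q|\,|\av F_Q|^2\le C\|F\|^2$. Together with~\eqref{LP}, this gives
\begin{equation}\label{N}
\sum_{j\ge0}N_j(f)^2\le C\|\nabla u\|^2\le C\|f\|_{H^{-1}(\D)}^2 .
\end{equation}
In Steps 1 to 3 we prove that
\begin{equation}\label{key}
e_j(f)\le C\big(N_j(f)+h_j^\alpha\|f\|\big).
\end{equation}
Fix $j$ and write $h=h_j$. We call $K$ \emph{inner} if $Q_K^*\subset\D$. The other elements lie within distance $Ch$ of $\partial\D$.

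\medskip\noindent
{\bf Step 1: interpolation.}
Let $v_j\in\V_j$ coincide with $\rho_h*u$ at the interior nodes. For every $K$, with $B_K$ a ball of radius $Ch$ around $K$,
\begin{equation}\label{int0}
\|\nabla v_j\|_K+h^{-1}\|u-v_j\|_K\le C\|\nabla u\|_{B_K}.
\end{equation}
For an inner element this follows from the Poincar\'e inequality. For the others it follows from the Friedrichs inequality, because $u$ vanishes on a fixed proportion of $B_K$. By~\eqref{small},
\begin{equation}\label{strip}
\sum_{K\text{ not inner}}\|\nabla u\|_{B_K}^2\le Ch^{2\alpha}\|f\|^2 .
\end{equation}
Let $K$ be inner, $Q=Q_K$ and $p=\av{\nabla u}_Q$. On $K$, the function $v_j-p\cdot x$ interpolates $\rho_h*u-p\cdot x$. Hence~\eqref{dc2} gives
\begin{equation}\label{int1}
\|\nabla v_j-p\|_K+\|\rho_h*\nabla u-p\|_K\le C\beta_Q[\nabla u].
\end{equation}

\medskip\noindent
{\bf Step 2: approximation error.}
If $K$ is inner and not degenerate, then on $K$
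\[
\nabla(u-\Rop v_j)=(\nabla u-p-\nabla\chi_K^p)+(p-\nabla v_j)+\nabla\chi_K^{\,p-\nabla v_j}.
\]
By Lemma~\ref{two}, \eqref{int1} and~\eqref{chi}, the $L^2(K)$ norm of this field is at most $C(\beta_Q[\nabla u]+h\|f\|_{Q^*})$.

If $K$ is inner and degenerate, the last term is replaced by $\nabla\mathring\chi_K^{\,p-\nabla v_j}+\nabla(\chi_K^p-\mathring\chi_K^p)$. Since $|m_Q|>1/2$, the additional contribution is at most $C|p|h^{d/2}\le C|m_Q||p||Q|^{1/2}$.

The remaining elements are controlled by~\eqref{int0} and~\eqref{strip}. In addition, $\|u-\Rop v_j\|\le Ch\|f\|$ by~\eqref{int0} and~\eqref{chi}. Summing over the elements, we obtain
\begin{equation}\label{app}
\|u-\Rop v_j\|_{H^1_h}\le C\big(N_j(f)+h^\alpha\|f\|\big).
\end{equation}

\medskip\noindent
{\bf Step 3: non-conforming error.}
Let $w\in\V_j$. Since $\int_\D\sigma\cdot\nabla w=\int_\D fw$, we have
\[
\mathcal E(w):=\int_\D f\,\Rop w-\sum_K\int_K\sigma\cdot\nabla\Rop w
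=\sum_K\int_K\big[f\,(\Rop w-w)-\sigma\cdot\nabla(\Rop w-w)\big].
\]
A degenerate element contributes zero, because $\Rop w-w\in H^1_0(K)$ there. On the other elements, $\Rop w-w=\chi_K^\xi$ with $\xi=\nabla w|_K$. By~\eqref{chi}, the term containing $f$ is at most $Ch\|f\|_K\|\nabla w\|_K$. The term containing $\sigma$ is at most $C\|\nabla u\|_K\|\nabla w\|_K$, which is enough by~\eqref{strip} when $K$ is not inner.

When $K$ is inner, we write
\[
\int_K\sigma\cdot\nabla\chi_K^\xi=|K|\,\av\sigma_Q\cdot m_K\xi+\int_K(\sigma-\av\sigma_Q)\cdot\nabla\chi_K^\xi .
\]
We have $\dv\sigma=-f$ in $Q^*$, and $\|\nabla\chi_K^\xi\|_{L^q(K)}\le C|\xi|h^{d/q}$ by~\eqref{mey}. Case (b) of Lemma~\ref{dc} thus gives
\[
\Big|\int_K\sigma\cdot\nabla\chi_K^\xi\Big|\le
C\big(|m_Q||\av\sigma_Q||Q|^{1/2}+\beta_Q[\sigma]+h\|f\|_{Q^*}\big)\|\nabla w\|_K .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cons}
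|\mathcal E(w)|\le C\big(N_j(f)+h^\alpha\|f\|\big)\|\nabla w\| .
\end{equation}

Now choose $w$ such that $\Rop w=u_j-\Rop v_j$. By~\eqref{gal},
\[
a_-\|\nabla\Rop w\|^2\le\sum_K\int_KA\nabla(u-\Rop v_j)\cdot\nabla\Rop w+\mathcal E(w).
\]
Combining this with~\eqref{stab}, \eqref{app} and~\eqref{cons} proves~\eqref{key}. Estimate~\eqref{sum} follows from~\eqref{key} and~\eqref{N}.

\medskip\noindent
{\bf Step 4: worst case over $f$.}
Let $\varphi_k$ be the $L^2$-normalized eigenfunctions of the Dirichlet Laplacian in $\D$. Their eigenvalues satisfy $\lambda_k\ge ck^{2/d}$. Given $f$ with $\|f\|\le1$, we split it into its first $n$ modes and a remainder, whose $H^{-1}$ norm is at most $Cn^{-1/d}$. By~\eqref{key} and~\eqref{N},
\[
\sup_{\|f\|\le1}e_j(f)\le C\Big(\sum_{k\le n}N_j(\varphi_k)^2\Big)^{1/2}+Cn^{-1/d}+Ch_j^\alpha,
\qquad
\sum_j\sum_{k\le n}N_j(\varphi_k)^2\le C\sum_{k\le n}k^{-2/d}.
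\]
Choose $n$ of order $\delta^{-d}$ so that $Cn^{-1/d}\le\delta/3$. The term $Ch_j^\alpha$ exceeds $\delta/3$ for at most $C\ln(1/\delta)$ levels. The first term exceeds $\delta/3$ for at most $C\delta^{-2}\sum_{k\le n}k^{-2/d}$ levels. This proves~\eqref{count}.\qed

\subsection{Proof of Theorem~\ref{conf}(i)}

Let $n\ge1$, $h=h_j$ and $t=2^{-n}h$. Let $0\le\zeta\le1$ be equal to $1$ on the faces of $\T_j$ and vanish at distance $t$ from them, with $|\nabla\zeta|\le C/t$. On each $K$, the function $u-\mathring\Rop v_j$ solves the equation with right-hand side $f$. It has the same trace on $\partial K$ as
\[
z=\zeta\,(u-\rho_t*u)+(\rho_t*u-\rho_h*u)+(\rho_h*u-v_j).
\]
C\'ea's lemma and the energy estimate on each element give $\mathring e_j(f)\le C(\|\nabla z\|_\D+h\|f\|)$. We bound the gradients of the three terms of $z$ in turn.

The first is bounded by $C\|\nabla u\|_E$, where $E$ is the $2t$-neighborhood of the faces. Since $|E|\le C2^{-n}$, this is at most $C2^{-n\alpha}\|f\|$ by~\eqref{small}.

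The second is obtained from $\nabla u$ by the Fourier multiplier $\mu_j(\xi)=\widehat\rho(2^{-n}h_j\xi)-\widehat\rho(h_j\xi)$. We have $|\mu_j|\le C$ and
\[
\sum_j|\mu_j(\xi)|\le n\sum_{k\in\ZZ}|\widehat\rho(2^{-k-1}\xi)-\widehat\rho(2^{-k}\xi)|\le Cn .
\]
The sum over $j$ of the squared norms is therefore at most $Cn\|f\|^2$.

The third is at most $C(N_j(f)+h^\alpha\|f\|)$ by~\eqref{int0}--\eqref{int1}. Altogether,
\[
\sum_{j\in\mathcal J}\mathring e_j(f)^2\le C\big(J2^{-2n\alpha}+n\big)\|f\|^2 .
\]
We conclude by taking $n=\lceil\log_2(1+J)/(2\alpha)\rceil$.\qed

\section{Optimality of the estimates}\label{s:opt}

In this section, $\mathbf e$ is the first vector of the canonical basis.

\subsection{Proof of Theorem~\ref{conf}(ii)}

Let $Q_0=(1/4,3/4)^d$. Choose $u_0\in C_c^\infty(\D)$ with $\nabla u_0=\mathbf e$ in $Q_0$, and set $f=-\Delta u_0$. Suppose that $w\in C_c^\infty(Q_0)$ has a uniformly small gradient. With $g=\mathbf e+\nabla w$, put
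\[
A=\mathrm{Id}-\frac{g\otimes g}{|g|^2}+\frac{\mathbf e\otimes\mathbf e}{\mathbf e\cdot g}.
\]
This matrix is symmetric, equals the identity outside $Q_0$, satisfies~\eqref{ell}, and maps $g$ to $\mathbf e$. Hence $u=u_0+w$ solves~\eqref{pb}. It remains to choose $w$.

Set $t_i=2^{-in-2}$. For $i=1,\dots,2^n$ successively, divide $(1/4,3/4)$ into intervals of length $t_{i-1}$. In each of them that is not contained in a previously selected interval, select the concentric interval $I$ of length $2t_i$. Tile each slab $\{x\in Q_0:x_2\in I\}$ by cubes $B$ of side $2t_i$, with centers $x_B$. All these cubes are disjoint. Those of round $i$ have total volume
\[
|Q_0|\,2^{1-n}(1-2^{1-n})^{i-1}\ge c\,2^{-n}.
\]
On each of them set $w=t_i\varphi((x-x_B)/t_i)$, and set $w=0$ elsewhere. Here $\varphi\in C_c^\infty((-1,1)^d)$ is fixed, has a small gradient, and is a nonzero multiple of $1-|x|^2$ near the origin.

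Given $3\le j\le J+2$, choose $i$ such that $t_i\le h_j\le t_{i-1}/2$. For a cube $B$ of round $i$, the section $\{x_2=(x_B)_2\}\cap B$ is covered by a bounded number of faces of $\T_j$. One of these faces covers a fixed proportion of the disc on which $w$ is quadratic. On that face $\mathring u_j$ is affine. So $u-\mathring u_j$ is at squared $L^2$ distance at least $ct_i^{d+1}$ from the constants there. The trace and Poincar\'e inequalities in $B$ then give $\|\nabla(u-\mathring u_j)\|_B^2\ge ct_i^d$. Summing over $B$ yields $\mathring e_j(f)^2\ge c2^{-n}=cn/J\ge c'\ln J/J$.\qed

\subsection{Proof of Theorem~\ref{lower}}

Fix a dyadic cube $Q_0$ whose concentric double $2Q_0$ has its closure in $\D$. For a dyadic cube $Q$, let $\psi_Q$ be the Haar function equal to $\pm1$ on the two halves of $Q$ in the direction $x_1$. These functions are mutually orthogonal. We use random coefficients of the form
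\[
A=a\,\mathrm{Id},\qquad a=1+\kappa\sin(\kappa\Theta),\qquad\Theta=\sum_{Q\subset Q_0}\delta_Q\,\xi_Q\,\psi_Q .
\]
The sum is finite, the $\xi_Q$ are independent uniform signs, and $\kappa>0$ is small.

Let $Q_1\subset Q_0$ be a dyadic cube of side $\ell$. By scaling a fixed function, choose $u_0\in C_c^\infty(2Q_1)$ with $\nabla u_0=\mathbf e$ in $Q_1$, and set $f=-\Delta u_0$. Then $\|\nabla u_0\|\le C\ell^{d/2}$ and $\|f\|\le C\ell^{d/2-1}$. Fix a level $j$ and write $h=h_j$. We assume the following:
\begin{itemize}
\item every cube that occurs in $\Theta$ is contained in $Q_1$ or disjoint from it;
\item $\sum_{Q\subset Q_1}\delta_Q^2|Q|\le|Q_1|$;
\item $\delta_Q=\delta\in(0,1]$ for all $Q\in\Q_j$ contained in $Q_1$.
\end{itemize}
In Steps 1 to 3 we show that, if $\kappa$ and $h/\ell$ are below thresholds depending only on $d,\D,a_\pm,m,r$, then
\begin{equation}\label{claim}
\mathbb P\big[d_j(A,f)<c\,\kappa^2\delta\,\ell^{d/2}\big]\le C(h/\ell)^d .
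\end{equation}

\medskip\noindent
{\bf Step 1: perturbations that the construction does not see.}
Take an integer $n>r+1$ and a power of two $M\ge(m+2)n$. Tile $Q_1$ by blocks of side $Mh$. In each block, call the corner cube $O\in\Q_j$ with the smallest coordinates an \emph{observed} cube. Call $O+inh\mathbf e$, $1\le i\le m+1$, its \emph{sources}. Every source is at distance more than $rh$ from the center of every observed cube.

We condition on all signs except those of the sources. The spaces $Y_O(A)$ are then fixed. Write $\Theta=\Theta'+\delta\phi$, where $\phi=\sum_{\text{sources}}\xi_Q\psi_Q$. Let $a'$ and $u'$ be the coefficient and the solution associated with $\Theta'$. Since $\|\Theta'\|_{Q_1}\le\ell^{d/2}$ and $|1-\cos s|\le|s|$, we have
\[
|a-a'|\le\kappa^2\delta\,\mathbf 1_{Q_1},\qquad
\|a-a'-\kappa^2\delta\phi\|\le C\kappa^3\delta\ell^{d/2},\qquad
\|\nabla(u'-u_0)\|\le C\kappa\ell^{d/2}.
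\]
The difference $v=u-u'$ satisfies $\|\nabla v\|\le C\kappa^2\delta\ell^{d/2}$ and
\[
-\Delta v=\dv\big[(a-1)\nabla v+(a-a')\nabla u'\big].
\]
Let $w_Q\in H^1_0(\D)$ solve $-\Delta w_Q=\partial_1\psi_Q$. The preceding bounds give
\begin{equation}\label{lin}
\Big\|\nabla u-\nabla u'-\kappa^2\delta\sum_{\text{sources}}\xi_Q\nabla w_Q\Big\|\le C\kappa^3\delta\ell^{d/2}.
\end{equation}

\medskip\noindent
{\bf Step 2: their effect does not fit in the local spaces.}
Let $w_Q^\infty$ be the decaying solution to $-\Delta w_Q^\infty=\partial_1\psi_Q$ in $\RR^d$. We claim that the $m+1$ fields $\nabla w_Q^\infty$, where $Q$ runs over the sources of $O$, are linearly independent on $O$.

Suppose that $W=\sum c_Qw_Q^\infty$ is constant on $O$. The complement of the closed sources is connected, since $d\ge2$. By analyticity and decay, $W$ vanishes there. Test the equation for $W$ against a function equal to $x_1^2-x_2^2$ near one source $Q$ and to zero near the others. The Laplacian of this function vanishes on the support of $W$. We obtain $c_Q\int x_1\psi_Q=0$, hence $c_Q=0$, which proves the claim.

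By scaling, the Gram matrix of these fields in $L^2(O)$ is at least $ch^d$. The difference $w_Q-w_Q^\infty$ is harmonic in $\D$ and is $O(h^d)$ on $\partial\D$, so its gradient is $O(h^d)$ in $Q_0$. For small $h$, the Gram matrix of the fields $\nabla w_Q$ is thus also at least $ch^d$. Since $\dim Y_O\le m$, some combination of them with coefficient vector of norm one is orthogonal to $Y_O$.

Let $P$ be the orthogonal projection onto $\bigoplus_OY_O^\perp$, where the complements are taken in $L^2(O)^d$. Set $g_Q=P\nabla w_Q$. Each block contributes at least $ch^d$ to $\sum\|g_Q\|^2$, so that
\begin{equation}\label{trace}
\sum_{\text{sources}}\|g_Q\|^2\ge c_1\ell^d,
\end{equation}
with $c_1>0$ independent of $\kappa$.

\medskip\noindent
{\bf Step 3: concentration.}
Set $y=(\kappa^2\delta)^{-1}P\nabla u'$ and $Z=\|y+\sum\xi_Qg_Q\|^2$. Let $\Gamma$ be the Gram matrix of the $g_Q$. Since $\|\sum c_Qg_Q\|\le\|\sum c_Q\psi_Q\|$, its operator norm is at most $h^d$. Hence $\esp Z=\|y\|^2+\tr\Gamma\ge c_1\ell^d$ by~\eqref{trace}, and
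\[
\operatorname{Var}Z=4\sum_Q(y,g_Q)^2+2\sum_{Q\ne Q'}\Gamma_{QQ'}^2\le4h^d\,\esp Z .
\]
By Chebyshev's inequality, $Z\ge c_1\ell^d/2$ with probability at least $1-16h^d/(c_1\ell^d)$. On this event,~\eqref{lin} gives
\[
d_j(A,f)\ge\|P\nabla u\|\ge\kappa^2\delta\ell^{d/2}\big(\sqrt{c_1/2}-C\kappa\big).
\]
Fixing $\kappa$ small enough proves~\eqref{claim}.

\medskip\noindent
{\bf Step 4: conclusion.}
For (i), take $Q_1=Q_0$. Put $\delta_Q=\delta_j$ for all $Q\in\Q_j$ contained in $Q_0$ and all $j_0\le j\le J$. If $j_0$ is large, the probabilities in~\eqref{claim} add up to less than one. Some choice of signs therefore works for all levels at once.

For (ii), tile $Q_0$ by dyadic cubes $Q_1$ of side $\ell$. Assign to them distinct levels $j$, all with $h_j/\ell$ below a small constant. In each $Q_1$, put $\delta_Q=1$ on the cubes of the assigned level and $\delta_Q=0$ on the others. Again the probabilities in~\eqref{claim} add up to less than one. For some choice of signs, each of these $|Q_0|\ell^{-d}$ levels has a right-hand side $f\ne0$ with $d_j(A,f)\ge c\ell^{d/2}\ge c'\ell\|f\|$. It remains to take $\ell$ comparable to the prescribed accuracy.\qed

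\appendix
\section{Proofs of Lemmas~\ref{plane}, \ref{dc}, \ref{two} and~\ref{carl}}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{plane}]
Suppose that no $\tau$ works, and map the elements affinely onto a reference triangle $K$, with dilation $S$. We obtain uniformly elliptic coefficients $A_n$ and $A_n$-harmonic functions $w_n$ in $S$ with $\|\nabla w_n\|_K\to0$. The boundary values of $w_n$ are linear, with slopes bounded above and away from zero.

By the compactness theorem for H-convergence~\cite{MT}, a subsequence converges weakly in $H^1(S)$ to a function $w$ that is $A$-harmonic for some bounded coercive $A$. This function has non-constant boundary values and is constant in $K$. In the plane, such a solution is the real part of a quasiregular map, and cannot be constant on an open set unless it is constant~\cite[Chapter~16]{AIM}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dc}]
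Let $\bar F$ be the value of $\rho_h*F$ at the center of $Q$. The Poincar\'e and Sobolev inequalities in $Q^*$ give
\begin{equation}\label{osc}
h^{d/2}\sup_{Q^*}|\rho_h*F-\bar F|\le C\|\Sigma_h[F]\|_{Q^*}\le C\beta_Q[F].
\end{equation}
By~\eqref{psi}, $F-\rho_h*F$ is the sum in $L^2$, over $t=h_k$ with $k\ge j$, of the fields $t^2\Delta H$, where $H=\Psi_t*F$. For each such $t$,
\[
\Delta H=\nabla\dv H+\dv\Omega,\qquad\Omega_{il}=\partial_lH_i-\partial_iH_l ,
\]
where $(\dv\Omega)_i=\sum_l\partial_l\Omega_{il}$. Let $U_t$ be the set of points of $U$ within distance $t$ of $\partial U$. Choose a smooth $0\le\zeta\le1$ equal to $1$ near $\partial U$ and to $0$ on $U\setminus U_t$, with $|\nabla\zeta|\le C/t$.

In case (a), $\Omega=0$ in $U$ and $(1-\zeta)\dv H\in H^1_0(U)$. Therefore
\[
\int_U\Delta H\cdot G=\int_U\nabla(\zeta\dv H)\cdot G .
\]
In case (b), the field $\dv((1-\zeta)\Omega)$ is divergence free and compactly supported in $U$, so it is orthogonal to $G$. Therefore
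\[
\int_U\Delta H\cdot G=\int_U\dv(\zeta\Omega)\cdot G+\int_U(\nabla\Psi_t*g)\cdot G .
\]
In both cases,
\[
\Big|\int_Ut^2\Delta H\cdot G\Big|\le C\|\Sigma_t[F]\|_{Q^*}\|G\|_{U_t}+Ct\|g\|_{Q^*}\|G\|_U .
\]
Since $|U_t|\le Cth^{d-1}$, H\"older's inequality gives $\|G\|_{U_t}\le C(t/h)^\alpha h^{d\alpha}\|G\|_{L^q(U)}$. Likewise $\|G\|_U\le Ch^{d\alpha}\|G\|_{L^q(U)}$.

We sum over $t$, apply the Cauchy--Schwarz inequality, and add the contribution of $\rho_h*F-\bar F$ using~\eqref{osc}. This proves~\eqref{dc1} with $\bar F$ in place of $\av F_Q$. A constant $G$ is admissible in both cases. Taking $U=Q$ and $G$ constant gives
\[
h^{d/2}|\av F_Q-\bar F|\le C\big(\beta_Q[F]+h\|g\|_{Q^*}\big).
\]
Both~\eqref{dc1} and~\eqref{dc2} follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{two}]
Write $S=S_K$ and $z=v-p\cdot x-\chi_K^p$, so that $-\dv[A\nabla z]=g$ in $S$. Given $\Phi\in L^q(S)^d$, choose $\phi\in H^1_0(S)$ such that $G=\Phi+A^T\nabla\phi$ is divergence free. By~\eqref{mey}, $\nabla\phi$ and $G$ have $L^q(S)$ norms at most $C\|\Phi\|_{L^q(S)}$. Since $\chi_K^p\in H^1_0(S)$,
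\[
\int_S\nabla z\cdot\Phi=\int_S\nabla z\cdot G-\int_SA\nabla z\cdot\nabla\phi
=\int_S(F-p)\cdot G-\int_Sg\phi .
\]
We bound the first integral by case (a) of Lemma~\ref{dc}, and the second by the Poincar\'e inequality. By duality, with $1/q+1/q'=1$,
\[
\|\nabla z\|_{L^{q'}(S)}\le Ch^{d\alpha}\big(\beta_Q[F]+h\|g\|_{Q^*}\big).
\]
We have $\dist(K,\partial S)\ge ch$ and $1/q'-1/2=\alpha\le1/d$. The Caccioppoli and Sobolev--Poincar\'e inequalities thus give
\[
\|\nabla z\|_K\le Ch^{-1}\|z-\av z_S\|_S+Ch\|g\|_S
\le Ch^{-d\alpha}\|\nabla z\|_{L^{q'}(S)}+Ch\|g\|_S .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{carl}]
\emph{Test functions.} Let $Q_0$ be a dyadic cube of side $\ell\le1$ and let $\nu$ be a unit vector. Let $v$ be $A$-harmonic in $Q_0$ with boundary values $\nu\cdot x$, and set $b=\mathbf 1_{Q_0}\nabla v$. Then $\av b_{Q_0}=\nu$, and $\av{|b|^q}_{Q_0}\le C$ by~\eqref{mey}. We claim that, for some $C_0\ge1$,
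\begin{equation}\label{test}
\av{|b|^2}_{Q_0}\le C_0,\qquad\sum_{Q\subset Q_0}|m_Q\av b_Q|^2|Q|\le C_0|Q_0| .
\end{equation}
Suppose first that $Q^*\subset Q_0$ and $m_Q=m_K$, and set $p=\av b_Q$. Then
\[
m_Kp=(\av b_K-p)-\av{\nabla v-p-\nabla\chi_K^p}_K .
\]
Lemma~\ref{dc}, with $U=K$ and $G$ constant, and Lemma~\ref{two} give $|m_Kp|^2|Q|\le C\beta_Q[b]^2$. By~\eqref{LP}, these cubes contribute at most $C|Q_0|$.

The remaining cubes of level $j$ lie within distance $Ch_j$ of $\partial Q_0$. Since $|m_Q|\le C$, H\"older's inequality bounds their contribution by $C(h_j/\ell)^{2\alpha}|Q_0|$. This is summable over $j$, and~\eqref{test} follows.

\emph{Stopping time} (after~\cite{Kato}). For each $Q$, choose a unit right singular vector $\nu_Q$ of $m_Q$ for its largest singular value. Then $|m_Qp|\ge|m_Q||\nu_Q\cdot p|$ for all $p$. Cover the unit sphere by finitely many caps of radius $1/(12C_0)$, and fix one of them, with center $\nu$. Let $\mathcal F$ be the family of cubes of level at most $J$ with $\nu_Q$ in this cap. It suffices to bound, independently of $J$, the finite quantity
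\[
\Lambda=\sup_{Q_0}\frac1{|Q_0|}\sum_{Q\in\mathcal F,\ Q\subset Q_0}|m_Q|^2|Q| .
\]
Given $Q_0$, take the field $b$ associated with $\nu$. Consider the maximal dyadic cubes $Q'\subset Q_0$ such that $\nu\cdot\av b_{Q'}<1/2$ or $|\av b_{Q'}|>3C_0$. Let $E_1$ be the union of those satisfying the first condition, and $E_2$ the union of the others. By~\eqref{test}, $|E_2|\le|Q_0|/(9C_0)$. Moreover,
\[
|Q_0|=\int_{Q_0}\nu\cdot b\le\tfrac12|Q_0|+\big(C_0|Q_0|\,|Q_0\setminus E_1|\big)^{1/2},
\]
so that $|Q_0\setminus E_1|\ge|Q_0|/(4C_0)$. The cubes $Q'$ thus cover at most a fraction $1-1/(8C_0)$ of $Q_0$.

Let $Q\in\mathcal F$ be contained in $Q_0$ but in none of the $Q'$. Then $\nu_Q\cdot\av b_Q\ge1/2-1/4$, hence $|m_Q|\le4|m_Q\av b_Q|$. We use~\eqref{test} for these cubes, and the definition of $\Lambda$ inside each $Q'$. This yields
\[
\Lambda\le16C_0+\Big(1-\frac1{8C_0}\Big)\Lambda,
\]
that is, $\Lambda\le128C_0^2$.
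\end{proof}

\end{document}
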